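\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\cald}{{\cal D}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\complex}{{\mathbb C}}

\begin{document}

\title{{\bf A short proof of the boundary regularity\\ of Berezin--Toeplitz quantization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the interior of a compact complex manifold carries the K\"ahler form $i\del\delbar(-\log\psi)$, where $\psi$ defines the strongly pseudoconvex boundary. Leichtnam, Tang, and Weinstein showed that the Berezin--Toeplitz star product is then a bipolarized star product for a natural complex Lie algebroid, and hence is smooth up to the boundary.

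We give a short proof, based on a single commutation relation. Written out in coordinates, the relation yields the boundary behavior by counting powers of $\psi$. Its transpose, together with H\"ormander's estimate, identifies the formal product with the composition of Toeplitz operators. Neither Fedosov's construction nor any Bergman kernel asymptotics are needed.
\end{abstract}

\section{Introduction}

Let $X$ be a complex manifold with boundary $M$ and interior $\Omega$. Choose a {\bf defining function} $\psi\geq 0$, vanishing exactly on $M$ and with $d\psi\neq0$ there, and put
$$\phi=-\log\psi,\qquad \sigma=i\del\delbar\phi .$$
The complex hessian of $\psi$, restricted to the hyperplanes $TM\cap JTM$, is the {\bf Levi form}. If it is nondegenerate, these hyperplanes form a contact structure, and $\sigma$ is a symplectic form near $M$ with a pole along $M$. If it is negative definite, $M$ is {\bf strongly pseudoconvex}.

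Leichtnam, Tang, and Weinstein \cite{ltw} proved two theorems in this setting. The first is a normal form for the Poisson structure inverse to $\sigma$. The second, which is our main subject, concerns the star product that Engli\v s \cite{en} obtained from Toeplitz operators when $X$ is compact and $\sigma$ is positive on $\Omega$. It says that this product is built from the sections of a complex Lie algebroid $E$ over $X$, so that it is smooth up to $M$, and it identifies the product within Karabegov's classification \cite{ka:sep}. The proof in \cite{ltw} carries Fedosov's construction over to para-K\"ahler Lie algebroids. It then compares the result with the Toeplitz product by combining Engli\v s's kernel expansions with the formal integrals of Karabegov and Schlichenmaier \cite{ks}.

Karabegov has given two more elementary proofs of smooth extension for the closely related ``standard'' star product. In \cite{ka:levi}, he quantizes the potential $\psi|u|^2$ in one more variable $u$ and descends by a change of formal parameter. In \cite{ka:ext}, the work closest to ours, he proves an extension criterion by induction on iterated commutators. He verifies it on a formal frame which is constructed by inverting a left multiplication operator. These arguments do not treat the Lie algebroid or the Toeplitz operators.

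We will prove the whole theorem without auxiliary constructions. The coefficients of the star product obey a triangular recursion, in which each holomorphic derivative costs one power of $\psi$ and each inverse of the metric returns one. The Lie algebroid statement can be read off from this (Theorem \ref{thm-formal}). The same recursion, after integration by parts, says that a certain explicit function is nearly holomorphic, and this gives the expansion of a product of Toeplitz operators (Proposition \ref{prop-toeplitz}). The two steps are put together in Theorem \ref{thm-main}. They rest on two classical results, stated below: Karabegov's existence theorem, used only on $\Omega$, and H\"ormander's $L^2$ estimate.

Several ingredients are borrowed. The recursion is the one by which Karabegov constructs his products \cite{ka:sep,ka:explicit}, and commutation relations are also the source of regularity in \cite{ka:ext}. The bordered hessian of Section \ref{sec-algebroid} is used in \cite{ka:levi,ka:ext}. Integration by parts under the Bergman projection is familiar from Tuynman's lemma \cite{tu}, and the correction of nearly holomorphic functions by H\"ormander's estimate from \cite{ti,bbs}. Toeplitz expansions on more general noncompact manifolds are obtained by kernel methods in \cite{mm,ilmm}. For completeness, we begin with a proof of the normal form. That argument is essentially the collar construction for Giroux's ideal Liouville domains \cite[Proposition 3]{gi}, \cite{mnw}; we claim no novelty for it, and it is not used later.

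\section{The normal form}

For the moment, $X$ may be any real manifold of dimension $2n+2$ with boundary $M$ and defining function $\psi$.

\begin{thm}
\label{thm-normal}
Let $\Theta$ be a 1-form on $X$ whose pullback $\theta$ to $M$ is a contact form. A neighborhood of $M$ in $X$ can be identified, by a diffeomorphism fixing $M$, with a neighborhood of $M\times\{0\}$ in $M\times[0,\infty)$ in such a way that $\Theta/\psi=\theta/r$, where $r$ is the coordinate on $[0,\infty)$.
\end{thm}

\pf
The hyperplanes $\ker\Theta$ have dimension $2n+1$, and along $M$ the form $d\Theta$ is nondegenerate on their subspaces $\ker\theta$. So, near $M$, the kernel of $d\Theta|_{\ker\Theta}$ is a line field transverse to $M$. Let $V$ be its section with $V\psi=1$. The Lie derivative $L_V\Theta=\iota_Vd\Theta$ annihilates $\ker\Theta$, and therefore equals $h\Theta$ for a smooth function $h$. The flow of $V$ provides collar coordinates $(x,t)$ with $t=\psi$, in which $\Theta=e^H\theta$ with $H=\int_0^t h\,dt$. Now replace $t$ by $r=te^{-H}$.
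\qed

A vector $v\in TM/\ker\theta$ with $\theta(v)=r>0$ determines the covector $\theta/r$. Our model is thus the tautological 1-form, transported to the positive normal bundle of the contact structure, and it depends only on the cooriented contact structure. If $\theta=du+\sum p_jdq^j$, then $1/r$ and $p_j/r$ are conjugate\footnote{We let $dq\wedge dp$ correspond to $\{q,p\}=1$.} to $u$ and $q^j$ for $-d(\theta/r)$. The inverse of this 2-form is therefore LeBrun's smooth Poisson structure \cite{le},
$$\Pi=r\Big[\Big(r\del_r+\sum p_j\del_{p_j}\Big)\wedge\del_u+\sum\del_{q^j}\wedge\del_{p_j}\Big].$$
This proves Theorem 2.3 of \cite{ltw}. The contact structure is recovered as the image of $\Pi/r$ along $M$.

For a Levi nondegenerate boundary, take $\Theta={\rm Im}\,\del\psi$. Then $\ker\theta=TM\cap JTM$, $d\Theta=i\del\delbar\psi$, and $\sigma=-d(\Theta/\psi)$, so the theorem applies to $\sigma$.

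\section{Frames for the complex Lie algebroid}
\label{sec-algebroid}

From here on, $X$ has complex dimension $m$ and $M$ is Levi nondegenerate. A {\bf chart} is an open set $U\subset X$, which may meet $M$, with holomorphic coordinates $z^1,\ldots,z^m$. We write $\del_j=\del/\del z^j$ and $\delbar_l=\del/\del\bar z^l$, and use subscripts for derivatives of $\psi$ and of potentials. By $C^\infty$ we mean the complex functions on $U$ which are smooth up to $M$.

\subsection{Dual frames}

The Lie algebroid of \cite{ltw} is $E=E^{1,0}\oplus E^{0,1}$. The sections of $E^{1,0}$ are the $(1,0)$ vector fields vanishing on $M$; they have the frame $\psi\del_1,\ldots,\psi\del_m$. The sections of $E^{0,1}$ are the $(0,1)$ vector fields $\eta$ tangent to $M$, that is, those with $\eta\psi\in\psi C^\infty$.

To a $(0,1)$ vector field $\eta$ and a function $b$, associate the $m+1$ functions
\begin{equation}
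\label{eq-border}
\eta\psi-b\psi,\qquad \eta\psi_i-b\psi_i\quad(i=1,\ldots,m).
\end{equation}
The matrix of this linear map, acting on $(-b,\eta)$, is
$$\Gamma=\begin{pmatrix}\psi&\psi_{\bar l}\\ \psi_i&\psi_{i\bar l}\end{pmatrix}.$$
If \eqref{eq-border} vanishes at a point of $M$, then $\eta$ is a null vector of the Levi form there, so $\eta=0$ and then $b=0$. Thus $\Gamma$ is invertible along $M$. Off $M$, eliminating the first column gives
\begin{equation}
\label{eq-det}
\det\Gamma=(-1)^m\psi^{m+1}\det(\phi_{i\bar l}).
\end{equation}
Hence $\sigma$ is nondegenerate near $M$. Shrinking $X$ if necessary, we assume that it is nondegenerate on all of $\Omega$, so that $\Gamma$ is invertible throughout each chart. Off $M$, define the $(0,1)$ vector fields
$$\xi^j=\sum_l\phi^{j\bar l}\delbar_l\qquad\mbox{by}\qquad \xi^j(\phi_i)=\delta^j_i .$$

\begin{lemma}
\label{lem-frame}
The fields $\eta^j=\xi^j/\psi$ are smooth up to $M$ and form a frame of $E^{0,1}$.
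\end{lemma}

\pf
The first function in \eqref{eq-border} is zero exactly when $\eta$ is a section of $E^{0,1}$ and $b=\eta\psi/\psi$. The others are then $-\psi\,\eta(\phi_i)$. Since $\Gamma$ is invertible, $\eta\mapsto(\psi\,\eta(\phi_i))_i$ is a module isomorphism from the sections of $E^{0,1}$ onto $(C^\infty)^m$. The $\eta^j$ correspond to the standard basis.
\qed

Since $\sigma(\psi\del_i,\eta^j)=\sqrt{-1}\,\delta_i^j$, the form $\sigma$ is smooth and nondegenerate on $E$.

\subsection{Differential operators}

Let $\cald^{1,0}$ and $\cald^{0,1}$ be the algebras of operators generated by $C^\infty$ and the sections of $E^{1,0}$ and $E^{0,1}$, respectively. For an integer $a$, the product rule gives
$$\psi\del_j\circ\psi^a=\psi^{a+1}\del_j+a\psi_j\psi^a,\qquad
\xi^j\circ\psi^a=\psi^{a+1}\big(\eta^j+a\,(\eta^j\psi)/\psi\big).$$
The first formula, by induction on the multi-index $\alpha$, and the second, by Lemma \ref{lem-frame}, show that
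\begin{equation}
\label{eq-count}
\psi^{|\alpha|}\del^\alpha\in\cald^{1,0},\qquad
\xi^j(\psi^aC^\infty)\subset\psi^{a+1}C^\infty,\qquad
\xi^j\circ\psi^a\cald^{0,1}\subset\psi^{a+1}\cald^{0,1}.
\end{equation}

\section{Quantization}

\subsection{Definitions}

A {\bf star product} on $\Omega$ is an associative product $f\star g=\sum_{s\geq0}\hbar^sC_s(f,g)$ with unit $1$, where the $C_s$ are bidifferential operators and $C_0(f,g)=fg$.

\begin{dfn}
A star product on $\Omega$ is a {\bf bipolarized $E$-star product} if its commutator is, to first order, a nonzero constant times the Poisson bracket of $\sigma$, and if in every chart of $X$ each $C_s$ is a finite sum of operators $(f,g)\mapsto Af\cdot Bg$ with $A\in\cald^{1,0}$ and $B\in\cald^{0,1}$.
\end{dfn}

Such a product is in particular smooth up to $M$. The definition in \cite{ltw} uses the abstract enveloping algebra of $E$, but this makes no difference. That algebra is locally spanned by the ordered monomials in a frame, and these act on $\Omega$ as linearly independent operators. An $E$-multidifferential operator is therefore determined by its action on $\Omega$. In particular, local expressions patch together, and associativity may be checked on $\Omega$.

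We state Karabegov's theorem with the factors in the order suited to Toeplitz operators.

\begin{thm}[Karabegov \cite{ka:sep}; see also {\cite[Section 2]{ks}}]
\label{thm-karabegov}
Let $\sigma$ and $\omega_0$ be closed $(1,1)$-forms on a complex manifold $\Omega$, with $\sigma$ nondegenerate. There is a unique star product on $\Omega$ which differentiates its first argument only in holomorphic directions and its second only in antiholomorphic directions, and which satisfies
$$\Phi_{\bar l}\star f=\Phi_{\bar l}f-\delbar_lf$$
whenever $\Phi=\phi/\hbar+\chi$ is a local solution of $i\del\delbar\Phi=\sigma/\hbar+\omega_0$.
\end{thm}

The opposite product $g\star f$ is called the product {\bf with separation of variables} whose {\bf Karabegov form} is $-\sigma/\hbar-\omega_0$.\footnote{The normalizations of $\hbar$ and of the forms vary in the literature. The displayed formula fixes ours.}

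\subsection{Bipolarization up to the boundary}

\begin{thm}
\label{thm-formal}
Suppose that, in each chart of $X$, $\omega_0=i\del\delbar\chi$ with $\chi\in\reals\phi+C^\infty$. Then the product of Theorem \ref{thm-karabegov} is a bipolarized $E$-star product. More precisely,
$$C_s(f,g)=\sum_{|\alpha|\leq s}\frac1{\alpha!}\,\del^\alpha f\cdot B_{\alpha,s}\,g
\qquad\mbox{with}\qquad B_{\alpha,s}\in\psi^{|\alpha|}\cald^{0,1}.$$
\end{thm}

\pf
Off $M$, write $f\star g=\sum_\alpha\del^\alpha f\cdot B_\alpha g/\alpha!$ with $B_\alpha=\sum_s\hbar^sB_{\alpha,s}$. For each $s$, only finitely many $B_{\alpha,s}$ are nonzero, and $B_0=1$ because $1\star g=g$. By associativity, the operator $R_g:f\mapsto f\star g$ commutes with left multiplication by $\Phi_{\bar l}$:
\begin{equation}
\label{eq-commute}
[\,\delbar_l-\Phi_{\bar l}\,,\,R_g\,]=0 .
\end{equation}
By the Leibniz rule, the coefficient of $\del^\alpha/\alpha!$ in this equation is
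$$\delbar_l(B_\alpha g)+\sum_{\beta\neq0}\frac{\del^\beta\Phi_{\bar l}}{\beta!}\,B_{\alpha+\beta}\,g=0 .$$
Multiply by $\hbar\phi^{j\bar l}$, sum over $l$, and take the coefficient of $\hbar^s$. With $e_j$ the $j$th unit multi-index and $B_{\alpha,-1}=0$, we obtain
\begin{equation}
\label{eq-recursion}
-B_{\alpha+e_j,s}=\xi^j\circ B_{\alpha,s-1}
+\sum_{|\beta|\geq1}\frac{\xi^j(\del^\beta\chi)}{\beta!}B_{\alpha+\beta,s-1}
+\sum_{|\beta|\geq2}\frac{\xi^j(\del^\beta\phi)}{\beta!}B_{\alpha+\beta,s}.
\end{equation}
Each $B$ on the right has either a smaller $s$ than the one on the left, or the same $s$ and a longer multi-index. We may therefore use induction, upward on $s$ and, for fixed $s$, downward on the length of the multi-index.

For $\beta\neq0$, both $\del^\beta\phi$ and $\del^\beta\chi$ belong to $\psi^{-|\beta|}C^\infty$. By \eqref{eq-count}, the coefficients in the two sums belong to $\psi^{1-|\beta|}C^\infty$. By the inductive hypothesis and \eqref{eq-count}, every term on the right is then in $\psi^{|\alpha|+1}\cald^{0,1}$, and every term is zero if $|\alpha|+1>s$. This proves the formula for $C_s$.

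Moving $\psi^{|\alpha|}$ from the second factor to the first, and using \eqref{eq-count} once more, we see that $C_s$ has the required form. Finally, \eqref{eq-recursion} gives $C_1(f,g)=-\sum_j\del_jf\cdot\xi^jg$, whose antisymmetrization is $-i\{f,g\}$.
\qed

\begin{rmk}
{\em The case $\chi=0$ gives the smooth extension of the standard product, as in \cite{ka:levi,ka:ext}. In general, all that we used about $\chi$ is that $\xi^j(\del^\beta\chi)\in\psi^{1-|\beta|}C^\infty$ for $\beta\neq0$. For $|\beta|=1$, this says that $\omega_0$ is smooth as a form on $E$. The other cases follow inductively from the identity $\xi^j\del_i=\del_i\xi^j+\sum_p\xi^j(\phi_{ip})\,\xi^p$, which one checks by applying $[\xi^j,\del_i]$ to the $\phi_p$. So the theorem holds for every closed $E$-form $\omega_0$ of type $(1,1)$.}
\end{rmk}

\subsection{Toeplitz operators}

Assume now that $X$ is compact, $M$ is strongly pseudoconvex, and $\sigma$ is positive on $\Omega$. Fix a measure $\mu=\psi^c\mu_0$, where $c\in\reals$ and $\mu_0$ is a smooth positive density on $X$. By \eqref{eq-det}, the symplectic volume is of this kind, with $c=-m-1$.

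In a chart, write $\mu=e^{-\chi}dV$, where $dV$ is Lebesgue measure. Then $\chi\in\reals\phi+C^\infty$, and $\omega_0=i\del\delbar\chi$ is globally defined. Let $\star$ be the corresponding product of Theorem \ref{thm-formal}. In the analytic formulas below we put $\hbar=1/k$, so that
$$\Phi=k\phi+\chi,\qquad \psi^k\mu=e^{-\Phi}dV .$$

Let $P$ be the orthogonal projection of $L^2(\Omega,\psi^k\mu)$ onto its subspace $H_k$ of holomorphic functions. A bounded function $f$ defines the {\bf Toeplitz operator} $T_fu=P(fu)$ on $H_k$, of norm at most $\sup|f|$. We write $T_fT_g\sim\sum k^{-s}T_{c_s}$ if, for every $N$,
$$\Big\|T_fT_g-\sum_{s<N}k^{-s}T_{c_s}\Big\|=O(k^{-N})\qquad(k\to\infty).$$
The {\bf Berezin--Toeplitz product} is the series of bidifferential operators whose values on $(f,g)$ are the coefficients $c_s$. Being bidifferential, it is determined by compactly supported $f$ and $g$.

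We use the $L^2$ estimate in the following form, which is the case of $(m,1)$-forms with values in the anticanonical bundle.

\begin{thm}[H\"ormander \cite{ho}, Demailly \cite{de}]
Let $\Omega$ be a complex manifold with a strongly plurisubharmonic exhaustion function. Let $\nu$ be a smooth positive density, locally $e^{-\Phi}dV$, for which $\omega=i\del\delbar\Phi$ is positive. If $P$ is the orthogonal projection onto the holomorphic functions in $L^2(\nu)$, then
$$\|v-Pv\|^2\leq\int_\Omega|\delbar v|^2_\omega\,d\nu\qquad\mbox{for all }v\in C_c^\infty(\Omega).$$
\end{thm}

In our case $\phi$ is such an exhaustion. By Lemma \ref{lem-frame}, the matrix $(\phi^{j\bar l})$ is smooth up to $M$, so $\sigma$ dominates a smooth hermitian form on the compact manifold $X$. It follows that $i\del\delbar\Phi\geq\sigma$ on $\Omega$ for large $k$. Hence, for $v$ supported in a fixed compact subset of a chart $U\subset\Omega$,
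\begin{equation}
\label{eq-hormander}
\|v-Pv\|\leq C\sum_l\|\delbar_lv\| .
\end{equation}
Here and below, $k$ is large and the constants $C$ are independent of $k$.

Call an operator {\bf admissible of order $p$} if it has the form $\sum_{|\alpha|\leq p}h_\alpha\del^\alpha$, with $h_\alpha\in C_c^\infty(U)$ independent of $k$. Let $A^t$ denote the transpose of $A$ for the bilinear pairing $\int vw\,e^{-\Phi}dV$. Thus $(\delbar_l-\Phi_{\bar l})^t=-\delbar_l$, and $\del_j^t=-D_j$ with $D_j=\del_j-\Phi_j$. For holomorphic $u$, it follows that
\begin{equation}
\label{eq-transpose}
\delbar_l(A^tu)=[\,\delbar_l-\Phi_{\bar l}\,,\,A\,]^t\,u .
\end{equation}

\begin{lemma}
\label{lem-half}
If $A$ is admissible of order $p$, then $\|A^tu\|\leq Ck^{p/2}\|u\|$ for all $u\in H_k$.
\end{lemma}

\pf
This is clear for $p=0$. Assume it up to order $p$, and let $A$ have order $p$. It suffices to estimate $(A\del_j)^tu=-D_jw$, where $w=A^tu$. The hermitian adjoint of $D_j$ is $-\delbar_j$, and $[D_j,\delbar_j]=\Phi_{j\bar j}$, so
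$$\|D_jw\|^2=\|\delbar_jw\|^2+\langle\Phi_{j\bar j}w,w\rangle .$$
The last term is at most $Ck^{p+1}\|u\|^2$. Also $[\delbar_j-\Phi_{\bar j},A]=A'+kA''$, with $A'$ and $A''$ admissible of orders $p$ and $p-1$ (and $A''=0$ if $p=0$). By \eqref{eq-transpose}, $\|\delbar_jw\|\leq Ck^{(p+1)/2}\|u\|$.
\qed

\begin{prop}
\label{prop-toeplitz}
If $f\in C^\infty(\Omega)$ is bounded and $g\in C_c^\infty(\Omega)$, then $T_fT_g\sim\sum k^{-s}T_{C_s(f,g)}$.
\end{prop}

\pf
By a partition of unity, we may suppose that $g$ is supported in a chart $U\subset\Omega$. The operator $R_s=C_s(\,\cdot\,,g)$ is admissible of order $s$. Let $R=\sum_{s\leq 2N}k^{-s}R_s$, and for $u\in H_k$ put $v=R^tu$.

Since $R$ contains only holomorphic derivatives, for any $w\in H_k$ we have
$$\int fv\,\overline w\,e^{-\Phi}dV=\int u\,R(f\overline w)\,e^{-\Phi}dV=\int (Rf)\,u\,\overline w\,e^{-\Phi}dV .$$
In other words, $P(fv)=T_{Rf}u$. Taking $f=1$ gives $Pv=T_gu$, and so
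$$T_fT_gu-T_{Rf}u=P\big(f\,(Pv-v)\big).$$
By \eqref{eq-commute}, all terms of $[\delbar_l-\Phi_{\bar l},R]$ cancel except $k^{-2N}[\delbar_l-\chi_{\bar l},R_{2N}]$, and this last commutator is admissible of order $2N$. Now \eqref{eq-hormander}, \eqref{eq-transpose}, and Lemma \ref{lem-half} give $\|v-Pv\|\leq Ck^{-N}\|u\|$. Thus $\|T_fT_g-T_{Rf}\|=O(k^{-N})$. The terms of $T_{Rf}$ with $s\geq N$ are themselves $O(k^{-N})$.
\qed

The coefficients of such an expansion are unique, by the usual peak function argument.

\begin{lemma}
\label{lem-unique}
If $f\in C^\infty(\Omega)$ is bounded and $\|T_f\|\to0$ as $k\to\infty$, then $f=0$.
\end{lemma}

\pf
In a chart centered at $x\in\Omega$, write $\phi=2\,{\rm Re}\,p+q$, where $p$ is a holomorphic polynomial and $q$ is comparable to $|z|^2$ near $0$. Let $w=\zeta e^{kp}$, where the cutoff $\zeta$ has small support and equals $1$ near $0$. The measure $|w|^2\psi^k\mu=|\zeta|^2e^{-kq}\mu$ has mass comparable to $k^{-m}$ and concentrates at $x$, while $\|\delbar_lw\|$ is exponentially small. By \eqref{eq-hormander}, $\|w-Pw\|=o(\|w\|)$. Therefore $\langle T_fPw,Pw\rangle/\|w\|^2\to f(x)$.
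\qed

\subsection{The Berezin--Toeplitz product at the boundary}

\begin{thm}
\label{thm-main}
Let $X$ be a compact complex manifold with strongly pseudoconvex boundary $M$, and suppose that $-\log\psi$ is strongly plurisubharmonic on the interior. Then the Berezin--Toeplitz product for the measures $\psi^k\mu$ is the bipolarized $E$-star product $\star$. In particular, its bidifferential operators are smooth up to $M$.

When $\mu$ is the symplectic volume, the opposite product is the unique $E$-star product with separation of variables whose Karabegov form is
$$-\sigma/\hbar+\omega_{can},\qquad \omega_{can}=i\del\delbar\log\det(\phi_{j\bar l}).$$
\end{thm}

\pf
By Proposition \ref{prop-toeplitz} and Lemma \ref{lem-unique}, the Berezin--Toeplitz product exists and equals $\star$. By Theorem \ref{thm-formal}, it is a bipolarized $E$-star product. For the symplectic volume, $\chi$ is $-\log\det(\phi_{j\bar l})$ up to a constant, so $\omega_0=-\omega_{can}$. Uniqueness holds on $\Omega$ by Theorem \ref{thm-karabegov}, and an $E$-star product is determined by its restriction to $\Omega$.
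\qed

\begin{rmk}
{\em This is Theorem 4.9 of \cite{ltw}, where the $E$-star product is presented by Fedosov's recursion. On $\Omega$, that recursion is Neumaier's \cite{neu}. He shows that it produces a product with separation of variables whose Karabegov form is, up to normalization, the prescribed Weyl curvature. In \cite{ltw} the curvature is chosen to give the Karabegov form above, so the uniqueness assertion identifies that product with ours.}
\end{rmk}

\begin{rmk}
{\em Engli\v s \cite{en} expands $T_fT_g$ for symbols $f,g\in C^\infty(X)$ which need not have compact support in $\Omega$. We have not used this, but any such expansion, with bounded coefficients $c_s\in C^\infty(\Omega)$, must have $c_s=C_s(f,g)$. Indeed, for $h\in C_c^\infty(\Omega)$, expand $(T_fT_g)T_h=T_f(T_gT_h)$ by Proposition \ref{prop-toeplitz}. Lemma \ref{lem-unique} gives $(\sum\hbar^sc_s)\star h=f\star g\star h$, and we may take $h=1$ near any given point.}
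\end{rmk}

\end{document}
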